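# Dynamic Scaling and Prescribed Multiscaling in the Deterministic GOY Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct stationary states of the Gledzer-Ohkitani-Yamada (GOY) model with a constant force and zero viscosity, using neither a closure nor noise. Every concave function $\zeta_p$ with $\zeta_0=0$, $\zeta_3=1$ and slopes close enough to $1/3$ gives the structure function exponents of some ergodic state. The frequency spectra of these states obey the multifractal bridge relations, so dynamic scaling fails by a power of the wave number when $\zeta_p$ is strictly concave. The same equation has a fluctuating state with Kolmogorov's static and dynamic exponents, although both quadratic invariants have non-zero flux. All these states persist under weak couplings that destroy the second invariant. For stationary states of the inviscid model, that invariant is therefore neither necessary nor sufficient for anomalous exponents.

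# 1 Introduction

Simulations of the GOY model [1] show multiscaling of the structure functions [2]. Gat, Procaccia and Zeitak [3] observed that its frequency spectra also fail to collapse. Within the direct interaction approximation they argued that the two fluxes of the model impose contradictory relations on the exponents, and they attributed both effects to the second quadratic invariant. The role of that invariant was also studied in [4][5]. L'vov, Podivilov and Procaccia [6] later derived, from a multifractal hypothesis, bridge relations between dynamic and equal-time exponents. These agree with simulations [7].

Exact results on multiscaling concern other models, such as a shell model with specially designed interactions [8] and a tree model with inhomogeneous couplings [9]. A stochastic shell model has been treated perturbatively [10]. The exponents compatible with the four-fifths law have been classified for one-scale distributions, with no equation of motion imposed [11]. For the inviscid GOY equations, blowup has been proved [12]. We know of no proof that the deterministic GOY equations have a multiscaling stationary state.

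Here we construct such states for every shell spacing, prescribe all their exponents, and prove bridge relations for them. The anomalies are small, and we do not claim that viscosity selects these states.

Several tools are borrowed. Correcting an equation by the quadratic mean of fast oscillations is the idea of convex integration [13]. Keeping a sum bounded by making each new oscillation tangent to a circle goes back to Uchiyama [14]. Our cascades are variants of Kahane's [15], and measures with prescribed multifractal exponents were constructed by Barral [16].

Section 2 sets up the model and section 3 states the results. Section 4 constructs solutions with a prescribed dissipation, and section 5 chooses the dissipation so as to obtain given exponents. Section 6 treats models with one invariant, and section 7 discusses the scope of the results.

# 2 General properties of the model

## 2.1 Model definition

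We use the family of models introduced in [3], forced on the first shell:

$$\dot u_n=i\sum_{\{j,l\}}\big[a_{jl}k_nu_{n+j}u_{n+l}+b_{jl}k_{n-j}u_{n-j}u_{n+l-j}+c_{jl}k_{n-l}u_{n-l}u_{n+j-l}\big]^*+f\delta_{n0}.\tag{1}$$

Here $n\ge0$, $k_n=k_0q^n$ with $q>1$, $u_n=0$ for $n<0$, and $f\neq0$ is constant. The sum runs over finitely many pairs $0<j<l$ with $0,j,l$ distinct modulo 3, and $a_{jl}+b_{jl}+c_{jl}=0$.

We take $a_{12}=1$ and $c_{12}=-\gamma$ with $|\gamma|<1$. Let $\kappa$ be the largest modulus of the couplings of the other pairs. The GOY model is $\kappa=0$, and its standard parameters are $\gamma=1/2$.

## 2.2 Phase symmetry and flux form

The nonlinear term is covariant under $u_n\to e^{i\theta_n}u_n$ when $\theta_n$ has period 3 and zero sum over a period. We may therefore assume $f/i>0$. Put

$$\lambda=q^{2/3},\qquad \tau_n=1-(-\gamma)^{n+1},\qquad V_n=\prod_{l\ge0}\frac{\tau_{n+3l}}{\tau_{n+3l+1}}.$$

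Then $V_nV_{n+1}V_{n+2}=\tau_n$ and $V_n=1+O(|\gamma|^n)$. Write $u_n=iUq^{-n/3}v_n$. For a suitable $U>0$ and unit of time, (1) is equivalent, for non-vanishing $v_n$, to

$$\lambda^{-n}v_n\dot v_n^*=P_{n-1}-P_n,\qquad P_{-1}=\frac{v_0}{V_0},\qquad P_n=\frac{T_n+\gamma T_{n-1}}{1+\gamma}+P_n'.\tag{2}$$

Here $T_n=v_nv_{n+1}v_{n+2}$ and $T_{-1}=0$. The term $P'_n$ is a sum of boundedly many triple products of shells near $n$, with coefficients $O(\kappa)$. The energy flux is $\operatorname{Re}P_n$. For $\kappa=0$, $v_n=V_n$ is the static Kolmogorov solution.

## 2.3 The two fluxes

A *stationary state* is a probability measure on global solutions of (1) that is invariant under time translations. Its average is written $\langle\cdot\rangle$. In our states each $u_n$ is bounded, so $\bar\varepsilon=\langle\operatorname{Re}P_n\rangle$ is independent of $n$.

For $\kappa=0$ and $\gamma\ne0$ the nonlinearity also conserves $L=\sum(-\gamma)^{-n}|u_n|^2$. The force injects $L$ and energy at the same rate. Hence both mean fluxes are non-zero at every shell when $\bar\varepsilon>0$. Averaging (2) gives

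$$\langle\operatorname{Re}T_n\rangle=\bar\varepsilon\,\big(1-(-\gamma)^{n+1}\big).\tag{3}$$

Relations of this kind are known [4][17]. The flux of $L$ is carried by the subleading term.

# 3 Scaling properties of stationary states

Let $S_p(n)=\langle|u_n|^p\rangle$. The sign $\asymp$ denotes two-sided bounds with constants independent of $n$ and $t$.

**Theorem 1.** *Fix $q$, $\gamma$ and the set of pairs. There are $\eta_0,\kappa_0>0$ with the following property. Let $\kappa\le\kappa_0$, and let $\zeta:\mathbb R\to\mathbb R$ be concave, with $\zeta_0=0$, $\zeta_3=1$ and all slopes within $\eta_0$ of $1/3$. Then (1) has an ergodic stationary state with $\bar\varepsilon>0$ in which, for large $n$,*

$$S_p(n)=k_n^{-\zeta_p+o(1)}\qquad(p\in\mathbb R),\tag{4}$$

$$\langle|\partial_t^lu_n|^p\rangle\asymp k_n^{lp}\,S_{(l+1)p}(n)\qquad(l=1,2,\dots;\ p\ge1),\tag{5}$$

$$\langle|u_n(t+s)-u_n(t)|^2\rangle\le C|s|\,k_nS_3(n).\tag{6}$$

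*If $\zeta_p=p/3$, the state can be chosen so that $|u_n(t)|\asymp k_n^{-1/3}$ at all times.*

In [3] the power spectrum of shell $n$ is rescaled by its width $\omega_n=\langle\omega^2\rangle_n^{1/2}$, and the collapse is tested by ratios of the moments $\langle\omega^{2l}\rangle_n=\langle|\partial_t^lu_n|^2\rangle/S_2(n)$. Theorem 1 determines the outcome of this test.

*Breakdown of dynamic scaling.* By (4) and (5),

$$\frac{\langle\omega^4\rangle_n}{\langle\omega^2\rangle_n^2}=k_n^{\,2\zeta_4-\zeta_2-\zeta_6+o(1)}.\tag{7}$$

This diverges unless $\zeta$ is affine on $[2,6]$. For example, take the lognormal exponents $p/3-\mu_0p(p-3)/18$ on $[0,6]$, continued linearly, with $\mu_0>0$ small. The power in (7) is then $4\mu_0/9$.

At lag $s/\omega_n$, the right side of (6) divided by $S_2$ is $O(|s|S_3/\sqrt{S_2S_4})$. If $\zeta_2+\zeta_4<2$ this tends to zero. The rescaled spectra then converge weakly to a delta function at zero frequency, so they have no scaling function.

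*Kolmogorov dynamic exponents with two fluxes.* For $\zeta_p=p/3$ we get $\langle\omega^{2l}\rangle_n\asymp k_n^{4l/3}$ for every $l$. The spectra have width $\asymp k_n^{2/3}$ and height $S_2/\omega_n\asymp k_n^{-4/3}$, and all the moment ratios are bounded. Thus dynamic scaling holds up to constant factors, with the exponents that [3] found incompatible with a non-zero flux of $L$. Equation (3) shows why there is no conflict.

# 4 Solutions with a prescribed dissipation

## 4.1 The local flux

Call a positive measure $\mu$ on the time axis *$\eta$-flat* if for every $t$ and $r>0$ there is $e>0$, equal to 1 when $r\ge1$, such that

$$|\mu(J)-e|J||\le\eta er\quad\text{for all intervals }J\subset[t-r,t+r].$$

We take $\eta$ small. Halving $r$ changes $e$ by a factor $1+O(\eta)$. Hence the primitives $\Pi$ of flat measures are equicontinuous, and the flat measures form a compact set.

Let $\Pi_r$ be the average of $\Pi$ with a smooth even kernel supported in $[-r,r]$. On $[t-r,t+r]$ the function $\Pi$ is affine up to $O(\eta er)$. So $\Pi_r-\Pi=O(\eta er)$ and $\partial_t\Pi_r=e(1+O(\eta))$. Every other derivative in $(t,r)$ of order $k=1,2,3$ is $O(\eta er^{1-k})$.

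The equation $r^3\partial_t\Pi_r(t)=\lambda^{-3n}$ therefore has a unique solution $r_n(t)$, and $|\dot r_n|+r_n|\ddot r_n|=O(\eta)$. For $n\ge-1$ define

$$\varepsilon_n=\frac d{dt}\Pi_{r_n(t)}(t),\quad I_n=\Pi-\Pi_{r_n},\quad\rho_n=\varepsilon_n^{1/3},\quad\Omega_n=\lambda^n\rho_n,\quad D_n=\Omega_n^{-1}\frac d{dt}.$$

Then $\Omega_nr_n=1+O(\eta)$, so $\varepsilon_n$ is comparable to the mean of $\mu$ over one turnover time. Also $\dot I_n=\mu-\varepsilon_n$, and

$$\log\varepsilon_{-1},\qquad\log(\varepsilon_{n+1}/\varepsilon_n),\qquad D_n\log\varepsilon_n,\qquad\lambda^nI_n/\rho_n^2\qquad\text{are all }O(\eta).\tag{8}$$

**Theorem 2.** *If $\eta$ and $\kappa$ are small enough, then for every $\eta$-flat $\mu$ equation (2) has a global solution with $\operatorname{Re}P_{-1}\ge1/2$ and the following properties. The flux $\operatorname{Re}P_n$ converges weakly to $\beta\mu$, with $\beta(t)$ Lipschitz and close to 1. For all $t$,*

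$$|v_n(t)|\asymp\rho_n(t),\qquad\operatorname*{osc}_{[t,\,t+C/\Omega_n(t)]}v_n\ge\frac{\rho_n(t)}C,\tag{9}$$

*the second bound for $n\ge C$. The constants do not depend on $\mu$.*

The first bound is a pointwise form of Kolmogorov's refined similarity hypothesis [18].

The proof fills the rest of this section. The linearized equations can be solved for any source, but each source leaves a period-three pattern on all higher shells, and these patterns accumulate. We control them by oscillations along the phase symmetry, which may themselves accumulate without harm.

## 4.2 Relative variables

The unknowns are real Lipschitz functions $h_n$ ($n\ge-1$), $\varphi_n$ ($n\ge0$) and $\chi$. Set $\beta=1+\chi$ and

$$H_n=\lambda^{-n}\rho_n^2\Big(h_n+\tfrac12\sum_{m>n}\lambda^{n-m}V_m^2\Big).$$

Define $v_n$ by $\arg v_n=\varphi_n$ and

$$\tfrac12\lambda^{-n}|v_n|^2=H_{n-1}-H_n-\beta(I_{n-1}-I_n).\tag{10}$$

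Define the residual $R=(R^1,R^2)$ by

$$\varepsilon_nR_n^1=\dot H_n+\beta\varepsilon_n-\dot\beta I_n-\operatorname{Re}P_n,\qquad\varepsilon_nR_n^2=\lambda^{-n}|v_n|^2\dot\varphi_n-\operatorname{Im}(P_n-P_{n-1}).$$

If $R^1=0$, differentiating (10) gives the real part of (2). The equation $R^2=0$ is its imaginary part. If moreover $h$ is bounded, then $H_n,I_n\to0$ and $\operatorname{Re}P_n\to\beta\mu$.

Let $E$ be the shift $(Ez)_n=z_{n+1}$, and let $B=1+E+E^2$. Put

$$y_n=\frac{\lambda h_{n-1}-h_n}{V_n^2},\qquad\psi=B\varphi,\qquad Y_n=e^{i\psi_n}\prod_{j=0}^2(1+2y_{n+j})^{1/2},$$

$$p_n=\frac{\tau_nY_n+\gamma\tau_{n-1}Y_{n-1}}{1+\gamma},\qquad p_{-1}=e^{i\varphi_0}(1+2y_0)^{1/2},$$

where $\tau_{-1}=0$. Suppose that $h$ and $\chi$ are small and that $D\varphi$ and $\dot\chi$ are bounded. Then (8) gives $|v_n|^2=V_n^2\rho_n^2(1+2y_n+O(\eta))$, and

$$\begin{aligned}R_n^1&=D_nh_n+1+\chi-\operatorname{Re}p_n+O(\eta+\kappa),\\R_n^2&=V_n^2(1+2y_n)D_n\varphi_n-\operatorname{Im}(p_n-p_{n-1})+O(\eta+\kappa).\end{aligned}\tag{11}$$

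The linear part of (11) in $W=(h,\varphi,\chi)$ is

$$(\mathcal LW)_n=\big(D_nh_n+\chi-(\Lambda y)_n,\ \ V_n^2D_n\varphi_n-(\Lambda\varphi)_n+(\Lambda\varphi)_{n-1}\big),$$

where $(\Lambda z)_{-1}=z_0$ and $(\Lambda z)_n=(\tau_n(Bz)_n+\gamma\tau_{n-1}(Bz)_{n-1})/(1+\gamma)$.

## 4.3 The linear problem in the inertial range

By the *bulk equations* we mean (11) on $n\in\mathbb Z$, without the error terms, and with $V_n=\tau_n=1$, $\chi=0$ and $D_n=\lambda^{-n}\partial_t$. Their linear parts are $(D-M_1)h$ and $(D-M_2)\varphi$, where

$$Q=\frac{1+\gamma E^{-1}}{1+\gamma},\qquad M_1=QB(\lambda E^{-1}-1),\qquad M_2=QB(1-E^{-1}).$$

Below, $\varpi=e^{2\pi i/3}$, and $\vartheta<1$ is a constant that may be increased finitely many times. A sequence is *localized at $m$* if $z_n\to0$ as $n\to-\infty$ and

$$|z_{n+3}-z_n|+|D_nz_n|\le C\vartheta^{|n-m|}$$

uniformly in time. As $n\to+\infty$ it approaches a sequence of period three, its *tail*.

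**Lemma 1.** *Let $d=1,2$. For a bounded source $g(t)$ on shell $m$, the equation $(D-M_d)z=g\delta_{nm}$ has a solution localized at $m$, with constant $C\|g\|_\infty$. It is given by convolutions of $g$ with integrable kernels. For $d=1$, also $|(Bz)_n|\le C\vartheta^{|n-m|}\|g\|_\infty$.*

*Proof.* Replace $E$ by a complex variable $r$. Then $M_1=c_1r(1-r/\lambda)F_1$ and $M_2=c_2r^2F_2$, with $c_d>0$ and

$$F_1=(1+\gamma/r)(1+r^{-1}+r^{-2}),\qquad F_2=(1+\gamma/r)(1-r^{-3}).$$

Define

$$G_1(r)=\frac{\prod_{j\ge2}(1-r\lambda^{-j})}{\prod_{j\ge0}F_1(\lambda^jr)},\qquad G_2(r)=\frac1{\prod_{j\ge0}F_2(\lambda^jr)},$$

and let $G_d(E)$ act by the Laurent series in $|r|>1$. We have $M_d(r)G_d(r)=c_dr^dG_d(\lambda r)$ and $DE=\lambda ED$. Therefore

$$(D-M_d)\,G_d(E)=G_d(\lambda E)\,(D-c_dE^d).\tag{12}$$

In $|r|>\max(|\gamma|,1/\lambda)$ the only singularities of $G_d$ are simple poles at $\varpi^{\pm1}$ and, for $d=2$, at 1. The function $G_d(\lambda r)$ is analytic and has no zeros in $1/\lambda<|r|<\lambda$. So the coefficients of $G_d$ are bounded, and those of $(r^3-1)G_d$, $BG_1$ and $G_d(\lambda r)^{\pm1}$ decay exponentially.

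By (12) and superposition, it suffices to solve $(D-c_dE^d)z=g\delta_{nm}$ with $z$ and $Dz$ decaying exponentially. Rescaling time reduces this to $m=0$. Split $g=g^\flat+g^\sharp$ by a smooth even frequency cutoff, with $g^\flat$ in $|\omega|\le2$ and $g^\sharp$ in $|\omega|\ge1$. A solution is

$$z_{d(l+1)}=-c_d^{-l-1}\lambda^{-dl(l+1)/2}\,\partial_t^lg^\flat,\qquad z_{-dl}=c_d^{\,l}\lambda^{-dl(l+1)/2}\,\partial_t^{-l-1}g^\sharp\qquad(l\ge0),$$

with all other entries zero. The kernels that produce $\partial_t^lg^\flat$ and $\partial_t^{-l-1}g^\sharp$ from $g$ have $L^1$ norm at most $C^{l+1}$, which gives the decay. ∎

We also need free waves. For $s\ne0$, the sequence $z_{dl}=(s/c_d)^l\lambda^{-dl(l-1)/2}e^{st}$, $l\in\mathbb Z$, with other entries zero, solves $Dz=c_dE^dz$. Applying $G_d(E)$ gives a solution $Z^d(s)e^{st}$ of $Dz=M_dz$. It is analytic in $s$, and decays faster than any exponential as $n\to-\infty$. By residues, the tail of $Z^d(s)$ is

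$$\sum_{|r_0|=1}\operatorname{Res}_{r_0}G_d\cdot r_0^{\,n-1}\,\Theta_d(sr_0^{-d}/c_d),$$

where Jacobi's triple product gives

$$\Theta_d(x)=\sum_lx^l\lambda^{-dl(l-1)/2}=\prod_{j\ge0}(1-\lambda^{-d(j+1)})(1+x\lambda^{-dj})(1+\lambda^{-d(j+1)}/x).$$

The zeros of $\Theta_d$ are real and negative. For $s=i\omega$ with $\omega>0$, it follows that $BZ^2$ has a non-zero constant tail. Moreover

$$\text{the tail of }Z^1(i\omega)\text{ is }a_+\varpi^n+a_-\varpi^{-n},\qquad|a_+|>|a_-|>0.\tag{13}$$

Indeed the two residues are conjugate, and $\operatorname{Re}(i\varpi^{-1})>0>\operatorname{Re}(i\varpi)$, so the two products can be compared factor by factor.

## 4.4 The linear problem with forcing

We return to $\mathcal L$. Write $\|g\|$ for the supremum over shells, components and time.

**Lemma 2.** *For small $\eta$ there is a linear map $g\mapsto W$ with $\|\mathcal LW-g\|\le\frac12\|g\|$. The quantities*

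$$\chi,\quad\dot\chi,\quad Dh,\quad D\varphi,\quad Bh,\quad(E^3-1)\varphi,\quad h_n\text{ and }\varphi_n\text{ for }n\le2$$

*are bounded by $C\|g\|$. Each component of $W$ at a fixed time is continuous, on bounded sets, under weak-\* convergence of the $g_m$.*

*Proof.* First let all $\rho_n=1$. We solve for each source $g_m$ separately and add the results.

For $m\ge m_*$ use Lemma 1. The coefficients of $\mathcal L$ differ from their bulk values by $O(\vartheta^n)$, so the error at shell $n$ is $O(\vartheta^{\max(m,n)})\|g\|$. Choose $m_*$ so that its sum over $m\ge m_*$ is at most $\|g\|/8$ for every $n$.

For $m<m_*$, split $g_m$ at a large frequency $\omega_*$. For the high-frequency part, set $h_m$ or $V_m^2\varphi_m$ equal to $\lambda^m\partial_t^{-1}g_m^\sharp$. The error is $O(\lambda^m/\omega_*)\|g\|$. Choose $\omega_*$ so that these errors add up to at most $\|g\|/8$.

The low-frequency part is solved exactly. The phase equation, and the difference of two consecutive equations for $h$, have the form

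$$(\Lambda z)_n-(\Lambda z)_{n-1}=s_n,\qquad s_n=b_n\pm V_n^2D_nz_n,$$

with $z=\varphi$ or $z=y$, and with $b$ supported on at most two shells. Put $z_0=z_1=0$ and solve upwards. Then

$$\tau_n(Bz)_n=\sum_{j\le n}\tau_{n-j}s_j,\qquad\text{so}\qquad\|z_{n+3}-z_n\|\le C\sum_{j\le n+1}\vartheta^{n-j}\|s_j\|.$$

All these functions are band limited, so Bernstein's inequality gives $\|s_j\|\le\|b_j\|+C\omega_*\lambda^{-j}\|z_j\|$. By the discrete Gronwall inequality $z$ is bounded, and hence approaches a tail exponentially. The same estimates hold in $L^1$ for the convolution kernels.

For $z=y$ put $h_n=\sum_{j>n}\lambda^{n-j}V_j^2y_j$ and $\chi=\lim(\Lambda y)_n$. The defect in the equation for $h_n$ is independent of $n$ and tends to zero, so it vanishes.

For general $\rho_n$, treat the source $g_m$ in the time variable $\int\rho_m\,dt$. This multiplies its derivative term at shell $n$ by $\rho_m/\rho_n=e^{O(\eta|n-m|)}$. The additional error is at most $C\sum_m\vartheta^{|n-m|}(e^{C\eta|n-m|}-1)\|g\|=O(\eta)\|g\|$. The bounds and the continuity follow by summing the localized pieces. ∎

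## 4.5 A phase wave and its feedback

Let $X(s)=(\lambda E^{-1}-1)Z^1(s)$. Taking the difference of consecutive equations gives $s\lambda^{-n}X_n=-(M_2X)_n$. The function

$$\mathcal J(s)=\sum_n\lambda^{-n}X_n(s)^2$$

is analytic for $s\ne0$. It is positive for real $s$, because $X(s)$ is then real and has a non-zero tail. Fix $\omega>0$ with $\mathcal J(i\omega)\ne0$.

Write $\theta=\omega t$, and let $[\cdot]$ be the average over $\theta$. The *phase wave*

$$\Phi=\operatorname{Re}\big(X(-i\omega)e^{i\theta}\big)$$

solves $D\Phi=M_2\Phi$. Both $D\Phi$ and $\Psi=B\Phi$ decay exponentially as $n\to\pm\infty$.

**Lemma 3.** *There are $\Delta\in\mathbb C\setminus\{0\}$, a smooth function $A(\xi)$ with $1\le A^2\le3$, and sequences $h',\varphi'$ localized at 0 with the following properties. The sequences are trigonometric polynomials in $\theta$ and depend smoothly on $\xi\in\mathbb C$ and $|\sigma|\le1$. For bounded $\xi$, the "cell"*

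$$h_n=\delta^2\big(2\operatorname{Re}(\xi\varpi^n)+h_n'\big),\qquad\varphi_n=\delta A\Phi_n+\delta^3(\sigma/3+\varphi_n')\tag{14}$$

*solves the bulk equations up to $O(\delta^4)$. The tail of $\psi$ is zero. The tail of $h$ is $2\delta^2\operatorname{Re}((\xi+\Xi)\varpi^n)$, with $\Xi$ bounded uniformly in $\xi,\sigma,\theta$. If $|\xi|\ge1$, $e=\xi/|\xi|$, and $\alpha$ is the angle between $\xi$ and $\Delta$, then for every $\theta$*

$$\operatorname{Re}(e^*\Xi)=|\Delta|(2\cos\alpha-\cos^2\alpha)+O(\sigma).\tag{15}$$

*Proof.* At order $\delta^2$ the first bulk equation is $(D-M_1)h'=-A^2Q\Psi^2/2$. Let $h^{(2)}$ be the solution from Lemma 1 for $A=1$. Its tail is $2\operatorname{Re}((\Delta+\Delta_2(\theta))\varpi^n)$, where $\Delta$ is constant and $\Delta_2$ is a pure second harmonic.

*The drift $\Delta$ is non-zero.* Let $x=(\lambda E^{-1}-1)[h^{(2)}]$ and $\Gamma^k_n=[\Phi_n\Phi_{n+k}]$. The operators $Q$ and $B$ are injective on sequences that vanish at $-\infty$. So averaging the equation for $h^{(2)}$ gives

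$$Bx=\tfrac12[\Psi^2]=\tfrac12B\Gamma^0+(1+E)\Gamma^1+\Gamma^2.$$

Also $[\Phi_n(M_2\Phi)_n]=[\Phi_nD_n\Phi_n]=0$, which reads $(1-\gamma E^{-2})\Gamma^2=(E^{-1}-\gamma)\Gamma^1$. Eliminating $\Gamma^2$ and cancelling $B$, we find

$$(1-\gamma E^{-2})(x-\tfrac12\Gamma^0)=(E^{-1}-\gamma E^{-2})\Gamma^1.$$

Write the tail of $\Phi$ as $z(\theta)\varpi^n+\text{c.c.}$ Since $a_+a_-\neq0$ in (13), we have $[z^2]\ne0$. The coefficient of $\varpi^n$ in the tail of $\Gamma^k$ is $[z^2]^*\varpi^{-k}$. Hence

$$(\lambda\varpi^{-1}-1)\Delta=[z^2]^*\Big(\frac12+\frac{\varpi-\gamma}{1-\gamma\varpi}\Big).$$

The last fraction has modulus one, so $\Delta\ne0$.

*The oscillation can be made tangential.* Adding $\operatorname{Re}(bZ^1(2i\omega)e^{2i\theta})$ to $h^{(2)}$ changes $\operatorname{Re}(e^*\Delta_2)$ by

$$\tfrac12\operatorname{Re}\big(b\,(e^*a_++ea_-)\,e^{2i\theta}\big),$$

with $a_\pm$ taken at frequency $2\omega$. By (13), $e^*a_++ea_-\ne0$. So a smooth choice of $b(e)$ makes $\operatorname{Re}(e^*\Delta_2)=0$. For $|\xi|\ge1$ make this choice and set $A^2=2-\cos\alpha$. Extend $b$ and $A$ smoothly to $|\xi|<1$.

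*The tail of $\psi$ can be removed.* Let $\hat h=\operatorname{Re}(\hat bZ^1(i\omega)e^{i\theta})$ and $\hat y=(\lambda E^{-1}-1)\hat h$. Then

$$2\sum_n[\hat y_nD_n\Phi_n]=\operatorname{Re}\big(-i\omega\hat b\,\mathcal J(i\omega)\big).$$

Choose $\hat b$ so that this equals $-1$, and set $h'=A^2h^{(2)}+\sigma\hat h/A$. This gives (15) and the bound on $\Xi$.

Let $y$ now denote the coefficient of $\delta^2$ in $(\lambda E^{-1}-1)h$. At order $\delta^3$ the second bulk equation is

$$(D-M_2)\varphi'=-2Ay\,D\Phi+(1-E^{-1})Q\big(A\Psi\,By-A^3\Psi^3/6\big).$$

The source decays exponentially, so Lemma 1 gives a solution. Average over $\theta$ and sum over $n$. Only the first harmonic of $y$ contributes, and the tail of $[B\varphi']$ equals $2A\sum[y_nD_n\Phi_n]=-\sigma$. The other harmonics in the tail of $B\varphi'$ are removed by adding free waves $Z^2(ik\omega)e^{ik\theta}$.

The first bulk equation is even in $\varphi$ and the second is odd. So there are no other terms below order $\delta^4$. ∎

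## 4.6 Assembling the cascade

Take $\delta$ small and $\eta,\kappa\le\delta^4$. Let $N\equiv4\pmod6$ with $N\asymp\delta^{-1/8}$. We call a term *negligible* if it is $O(\delta^k)$ for every $k$, as $\vartheta^{N/2}$ is. Block $j$ consists of the shells $jN\le n<(j+1)N$. Its centre is $n_j=jN+N/2$, and its phase is $\theta_j=\omega\int_0^t\Omega_{n_j}$.

Given $g$ with $\|g\|\le\delta^{7/2}$, let $W=(h^W,\varphi^W,\chi)$ be given by Lemma 2. For $j=1,2,\dots$ in turn, add to $(h,\varphi)$ on all shells $n\ge jN$ the wave

$$\big(\delta^2h'_{n-n_j},\ \ \delta A\Phi_{n-n_j}+\delta^3\varphi'_{n-n_j}\big),$$

evaluated at $\theta_j(t)$ and at

$$\xi_j(t)=\frac1{3\delta^2}\sum_{n=jN-3}^{jN-1}h_n\varpi^{\,n_j-n},\qquad\sigma_j(t)=\delta^{-3}\psi_{jN-3}.$$

These parameters involve only $W$ and the earlier waves.

*The parameters stay bounded.* We show by induction that, with $K$ independent of $\delta$,

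$$|\xi_j|\le K,\qquad|\sigma_j|\le CN\delta^{1/2},\qquad|D_nh_n|+|D_n\varphi_n|\le1\quad(n<jN).\tag{16}$$

For $j=1$ this follows from Lemma 2, since $(E^3-1)h=(E-1)Bh$. Assume it up to $j$.

On block $j$ and the three shells below it, the sum of the earlier waves equals the sum of their tails up to a negligible error. Denote by "cell" the expression (14) centred at $n_j$, with parameters $\theta_j,\xi_j,\sigma_j$. Up to negligible terms,

$$h=h^{\rm cell}+\tilde h,\qquad\psi=\psi^{\rm cell}+\tilde\psi,\qquad\tilde h,\tilde\psi=O(N\delta^{7/2}).\tag{17}$$

Here $\tilde\psi=\psi^W-\psi^W_{jN-3}$, and $\tilde h$ is $h^W$ minus its $\varpi^{\pm n}$ components on the three shells below the block, continued periodically. Their sizes follow from Lemma 2.

We turn to the derivatives. By (16), $|\dot\xi_l|+|\dot\sigma_l|\le C\delta^{-3}\Omega_{lN}$ for $l\le j$. An earlier wave $l$ therefore contributes $O(\delta^{-3}\Omega_{n_l}/\Omega_n)$ to the derivative $D_n$, and the sum over $l<j$ is negligible. The variation of $\xi_j$ and $\sigma_j$ contributes at most

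$$C\delta^{-3}\min(1,\vartheta^{n_j-n})\,\Omega_{jN}/\Omega_n,$$

which is also negligible. In the term containing $\dot\theta_j$, replacing $\Omega_{n_j}/\Omega_n$ by $\lambda^{n_j-n}$ costs $O(\eta)$, because the wave is localized. Thus

$$D_n(h_n,\varphi_n)=\omega\lambda^{n_j-n}\partial_\theta(h_n,\varphi_n)^{\rm cell}+D_n(h_n^W,\varphi_n^W)+O(\delta^4)=O(\delta).\tag{18}$$

At the top of the block, (17), Lemma 3 and $N\equiv1\pmod3$ give

$$\sigma_{j+1}=O(N\delta^{1/2}),\qquad\xi_{j+1}=\varpi(\xi_j+\Xi)+O(N\delta^{3/2}).$$

So one step changes $|\xi|$ by at most a constant $C_0$. For large $|\xi|$, the angle $\alpha$ advances by $2\pi/3+O(1/|\xi|)$ per step. Over three equally spaced angles, $\sum\cos\alpha=0$ and $\sum\cos^2\alpha=3/2$. By (15), three steps therefore change $|\xi|$ by

$$-\tfrac32|\Delta|+O(1/|\xi|)+O(N\delta^{1/2}).$$

This is negative when $|\xi|$ exceeds some $K_0$ and $\delta$ is small. Taking $K=K_0+3C_0$ closes the induction.

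*The fixed point.* Wave $j+1$ is negligible on its first three shells, so (17) extends to them. In a block $j\ge1$, the coefficients in (11) equal their bulk values up to negligible errors. Expand (11) about the cell, using (17) and (18).

The cell itself leaves $O(\delta^4)$. Products of the cell with the corrections are $O(N\delta^{9/2})$, and terms quadratic in the corrections are smaller. The linear terms give $\mathcal LW$, since $M_1$ annihilates $\varpi^{\pm n}$ and a constant in $\psi$ drops out. In block 0 we expand about zero instead. Hence, on all shells,

$$R(g)=\mathcal LW+O(\delta^4).$$

By Lemma 2, the map $g\mapsto g-R(g)$ preserves the ball $\|g\|\le\delta^{7/2}$. This ball is convex, compact and metrizable in the product of the weak-\* topologies of $L^\infty$.

The map is continuous. Along a convergent sequence of sources, each of $h_n,\varphi_n,\chi$ converges pointwise and is uniformly Lipschitz. So it converges locally uniformly, and its derivative converges weak-\*. The exact residual is affine in these derivatives, with coefficients continuous in the values.

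The Schauder–Tychonoff theorem gives a fixed point, at which $R=0$. The corresponding $v$ is Lipschitz and solves (2), so it is smooth. It satisfies $|v_n|=V_n\rho_n(1+O(\delta^2))$ and $P_{-1}=1+O(\delta)$.

*The oscillation bound.* Let $n$ lie in block $j+1$, with $j\ge1$. Let $n'\equiv n\pmod3$ be one of the three shells below block $j$. Then

$$\varphi_n=\varphi_{n'}+\delta A(\xi_j)\Phi_{n-n_j}(\theta_j)+\delta A(\xi_{j+1})\Phi_{n-n_{j+1}}(\theta_{j+1})+O(\delta^3).$$

During one period of $\theta_j$, the functions $\varphi_{n'}$ and $\xi_j$ change negligibly, and $\rho_n$ changes by a factor $1+O(N\eta)$. By (13), the second term is a sinusoid of amplitude $\asymp\delta$. The third term vanishes in every half period of the much faster phase $\theta_{j+1}$.

Among these zeros there are two times at which the values of $\varphi_n$ differ by $\asymp\delta$. Fixing $\delta$ gives (9) and completes the proof of Theorem 2. ∎

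# 5 Prescribing the exponents

## 5.1 Flat cascades

Start with density $e_0=1$ on each unit interval. To pass from $e_l$ to $e_{l+1}$, divide each interval of length $4^{-l}$ into four. Either multiply the density on the quarters by $(1,1+w,1-w,1)$, or leave the interval *idle*.

The outer weights equal 1, so adjacent intervals of any generation have density ratio $1+O(w)$. On an interval of generation $l$, all later steps change the primitive by $O(we_l4^{-l})$. The limit measure $\mu$ is therefore $Cw$-flat, whichever intervals are idle. Fix $w$ so that Theorem 2 applies.

Let $s_*=w^2/12$ and $-s_*\le s_-\le0\le s_+\le s_*$. In the *wedge cascade* $(s_-,s_+)$, an interval is idle exactly when $e_l\notin[4^{s_-l},4^{s_+l}]$. With averages taken over the unit interval, we claim

$$\langle e_l^x\rangle\le C_x(l+1)\,4^{\,l\max(s_-x,\ s_+(x-1))}\qquad(x\in\mathbb R),\tag{19}$$

$$\operatorname{Prob}\{e_l=4^{s_-l}l^{O(1)}\}\ge\frac1C,\qquad\operatorname{Prob}\{e_l=4^{s_+l}l^{O(1)}\}\ge\frac{4^{-s_+l}}C\qquad(l\ge2).\tag{20}$$

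We always have $(1-w)4^{s_-l}\le e_l\le(1+w)4^{s_+l}$ and $\langle e_l\rangle=1$. This proves (19) for $x\notin(0,1)$.

For $0<x<1$, the mean of the $x$th powers of the four weights is at most

$$1-x(1-x)w^2/4\le4^{-2s_*x(1-x)}\le4^{-s_*\min(x,1-x)}.$$

Decompose according to the last idle generation $l'<l$, if there is one. Intervals idle below the wedge contribute at most $4^{s_-xl'}$ to $\langle e_{l'}^x\rangle$. Those idle above it contribute at most $4^{s_+(x-1)l'}$. Each later generation supplies the factor just computed. Summing over $l'$ proves (19).

For (20), note that $e_1=1-w$ with probability $1/4$. By Doob's inequality, the event that $e_j\le1$ for all $j\le l$ has probability at least $w/4$. On this event there is no idling above the wedge, so the same decomposition bounds its contribution to $\langle e_l^{1/2}\rangle$ by $Cl\,4^{s_-l/2}$. Markov's inequality gives the first claim.

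Under $\mu$, the sequence $1/e_l$ is a martingale. So the event that $e_j\ge1$ for all $j\le l$ has $\mu$-measure at least $w/4$. Over this event, $\int e_l^{-1/2}d\mu=\int e_l^{1/2}dt\le Cl\,4^{-s_+l/2}$. Hence $e_l\ge4^{s_+l}/(Cl^2)$ on a set of $\mu$-measure at least $w/8$. Dividing by the upper bound on $e_l$ gives the second claim.

## 5.2 Structure functions

Let $p\alpha_j+Z_j$, $j\ge1$, be supporting lines of $\zeta$, one at each rational point. Their infimum is $\zeta_p$. Put

$$s_j=\frac{1-3\alpha_j}{1-\alpha_j},\qquad d_j=\frac{Z_j}{1-\alpha_j},\qquad\mathcal K(x)=\sup_j(s_jx-d_j).$$

Choose $\eta_0$ so that $|s_j|\le s_*$. The conditions $\zeta_0=0$ and $\zeta_3=1$ give $d_j\ge\max(s_j,0)$. Rearranging the inequalities $\zeta_p\le p\alpha_j+Z_j$ gives

$$\mathcal K\Big(\frac{p-\zeta_p}2\Big)\le\frac{p-3\zeta_p}2.\tag{21}$$

The lines at $p=0$ and $p=3$ have $(s,d)=(s_-,0)$ and $(s_+,s_+)$, with $s_-\le0\le s_+$. Call this wedge *basic*. Its exponent in (19) is at most $\mathcal K(x)$.

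On each unit interval, independently, select a pair $j,l_0\ge1$ with probability

$$2^{-j-1}\,l_0^{-2}\,4^{-(d_j-\max(s_j,0))\,l_0}.$$

For $l_0$ generations run the wedge in which $s_j$ replaces $s_-$ (if $s_j\le0$) or $s_+$ (if $s_j>0$). Then start a fresh basic cascade in each interval of generation $l_0$. With the remaining probability use the basic cascade throughout. A uniform random time shift makes the law of $\mu$ stationary and ergodic.

Applying (19) before and after generation $l_0$ gives

$$\langle e_l^x\rangle\le C_x(l+1)^2\,4^{l\mathcal K(x)}.\tag{22}$$

Taking $l_0=l$ in (20) gives, for each $j$,

$$\operatorname{Prob}\{e_l=4^{s_jl}l^{O(1)}\}\ge4^{-d_jl}/(C_jl^2).\tag{23}$$

Consider the pairs $(\mu,v)$ in which $\mu$ is flat and $v$ solves (2), with (9) and $\operatorname{Re}P_{-1}\ge1/2$. By the Arzelà–Ascoli theorem they form a compact, translation-invariant set. By Theorem 2 this set projects onto all flat measures.

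Lift the law of $\mu$ to this set, and take a limit of time averages of the lift. The result is invariant. Almost every ergodic component still projects onto the law of $\mu$, since that law is ergodic. One such component defines our state.

To compute its exponents, put

$$K_l=(4^{3l}/e_l)^{1/2},\qquad U_l=(4^{-l}e_l)^{1/2}.$$

At each time there is a generation $l\le Cn$ with $K_l\asymp q^n$. For it, $r_n\asymp4^{-l}$ and $\varepsilon_n\asymp e_l$, so $|u_n|\asymp U_l$ by (9). Hence (21) and (22) give

$$q^{n\zeta_p}S_p(n)\le C\sum_{l\le Cn}\langle K_l^{\zeta_p}U_l^p\rangle=C\sum_{l\le Cn}4^{l(3\zeta_p-p)/2}\big\langle e_l^{(p-\zeta_p)/2}\big\rangle\le Cn^3.$$

For the lower bound, fix $j$ and choose $l$ with $4^{l(3-s_j)/2}\asymp q^n$. On the event in (23), the generation matching shell $n$ is $l+O(\log n)$, so $|u_n|=q^{-n\alpha_j}n^{O(1)}$. The event has probability at least $q^{-nZ_j}n^{-O(1)}$. Thus

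$$S_p(n)\ge q^{-n(p\alpha_j+Z_j)}n^{-O(1)}.$$

Taking the infimum of the exponents over $j$ proves (4). For $\zeta_p=p/3$ we may instead take $\mu$ to be Lebesgue measure, for which $\rho_n=1$.

## 5.3 Time derivatives

Differentiating the equation of motion and using (8) and (9) gives

$$|\partial_t^lv_n|\le C_l\,\Omega_n^l\rho_n.\tag{24}$$

Since $\Omega_n\asymp k_n|u_n|$, this is the upper bound in (5).

For the lower bound, consider the window $[t,t+T/\Omega_n(t)]$, with $T$ large and $n$ large in terms of $T$. Choose $m$ with $\lambda^m\asymp T^2$. By (8), $\rho_{n-m}$ varies by a bounded factor on the window, and $\rho_n/\rho_{n-m}=T^{O(\eta)}$. So $\rho_n$ varies there by a factor of at most $CT^{1/2}$.

Let $F(s)=v_n(t+s/\Omega_n(t))/\rho_n(t)$ on $[0,T]$. Then $\sup|F|\le CT^{1/2}$. By (9), $\int|F'|$ and $\sup|F'|$ are bounded below independently of $T$. For $l\ge2$ use the interpolation inequality

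$$\sup|F'|\le C_l\Big(T^{-1}\sup|F|+T^{l-2}\int_0^T|F^{(l)}|\Big).$$

Fixing $T$ large enough gives $\int_0^T|F^{(l)}|\ge1/C$. By Hölder's inequality,

$$\Omega_n(t)\int_t^{t+T/\Omega_n(t)}|\partial^lv_n|^p\ \ge\ C^{-1}\big(\Omega_n^l\rho_n\big)^p(t).$$

Average over $t$. Since $\Omega_n$ varies by a bounded factor on each window, every instant receives a bounded total weight on the left. This gives the lower bound in (5).

Finally,

$$|v_n(t+s)-v_n(t)|^2\le C|s|\big((\Omega_n\rho_n^2)(t)+(\Omega_n\rho_n^2)(t+s)\big).$$

If $|s|\Omega_n\ge1$ at either endpoint, this follows from (9). Otherwise it follows from (8) and (24). Averaging gives (6) and completes the proof of Theorem 1. ∎

# 6 Shell models with a single invariant

The quantity $\sum A_n|u_n|^2$ is conserved by the nonlinearity exactly when

$$A_na_{jl}+A_{n+j}b_{jl}+A_{n+l}c_{jl}=0$$

for every pair and every $n$ [3]. For the standard GOY couplings the solutions are spanned by $1$ and $(-2)^n$.

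As in [3], add the pair $\{2,4\}$, with couplings $(\kappa,-\kappa/2,-\kappa/2)$. For $A_n=(-2)^n$ its condition reads $-9\kappa(-2)^n=0$. So for every $\kappa>0$ energy is the only invariant of this form. The same is true of the GOY model with $\gamma=0$.

Theorem 1 covers the first family for $0<\kappa\le\kappa_0$, and it covers $\gamma=0$. These models therefore have ergodic states with strictly concave exponents and with the breakdown (7). Removing the second invariant does not by itself enforce dynamic scaling or the Kolmogorov exponents. The strong coupling $\kappa=5$ simulated in [3] is outside the range of our proof.

# 7 Conclusions

Near the Kolmogorov line, the inviscid GOY equations allow every concave family of exponents with $\zeta_0=0$ and $\zeta_3=1$. In the states constructed here, the moment ratios of the spectra are fixed by the curvature of $\zeta_p$, whether the model has one invariant or two. Each state solves the whole hierarchy of inviscid moment equations. That hierarchy, together with positivity and constant fluxes, therefore cannot determine the exponents without further input.

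The results have three limits. The range $\eta_0$ is small, and we do not claim that it includes the exponents seen in simulations. In the Kolmogorov state we prove two-sided bounds on all even spectral moments, not convergence of the rescaled spectra to one function. Finally, we have not shown that these states are stable or that they arise as the viscosity vanishes. Our results thus bear on the explanation proposed in [3] and do not contradict its numerical observations. Which state a viscous cutoff selects remains open.
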